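\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\paragraph}[runin]{\normalfont\normalsize\itshape}{\theparagraph}{1em}{}[.]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{Trace}
\newcommand{\alg}[1]{\langle #1\rangle}
\newcommand{\tSZ}{t^{\mathrm{SZ}}}

\title{Simpler Feasible Matrix Multiplication\\ by Shifted Trilinear Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trilinear aggregation yields exact matrix multiplication algorithms that have moderate base cases and beat Strassen's exponent. Schwartz and Zwecher (2025) proved that $\frac{n_0^3}{3}+\frac{15}{4}n_0^2+\frac{61}{6}n_0+8$ multiplications suffice for every even dimension $n_0\neq16$. Their proof takes Pan's 1982 algorithm as given, and inserts into it specially chosen variants of Strassen's algorithm. We give a short direct proof, whose only external ingredient is that two $2\times2$ matrices can be multiplied with seven multiplications. It rests on one identity, which is verified by counting subscripts. The identity has free parameters, and choosing them to cancel the diagonals of the inputs makes many products merge in pairs. The proof covers $n_0=16$ as well, and lowers the quadratic term from $\frac{15}{4}n_0^2$ to $\frac72n_0^2$.
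\end{abstract}

\section{Introduction}

An algorithm that multiplies $n_0\times n_0$ matrices with $t$ multiplications can be applied recursively, and then runs in time $O(n^{\log_{n_0}t})$. Strassen \cite{strassen} obtained $t=7$ for $n_0=2$. Much smaller exponents are known (cf.\ \cite{cw}), but they typically require base cases far larger than any matrix met in practice. For base cases of a few dozen rows, the leading method is Pan's trilinear aggregation. Its principle is simple, while its sharper counts have relied on delicate bookkeeping. We show that the bound of Schwartz and Zwecher \cite{sz} can be reached with very little of it.

\subsection{Previous Work}

\paragraph{Trilinear Aggregation}
Pan \cite{pan78,pan80} improved Strassen's exponent by computing three terms of the matrix product with one multiplication, and then removing the unwanted cross terms. In \cite{pan82} he eliminated most cross terms by padding the matrices so that rows and columns sum to zero, and reached $36133$ multiplications for $n_0=44$. Laderman et al.\ \cite{lps} and Drevet et al.\ \cite{dis} developed variants of the method. Hadas and Schwartz \cite{hs} gave a more concise form of Pan's algorithm and reduced its leading coefficient.

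\paragraph{The Bound of Schwartz and Zwecher}
The main theorem of \cite{sz} (Theorem 3.4 there) states that
\begin{equation}\label{eq:sz}
\tSZ=\frac{n_0^3}{3}+\frac{15}{4}n_0^2+\frac{61}{6}n_0+8
\end{equation}
multiplications suffice for every even $n_0\neq16$. With $d=\frac{n_0}{2}+1$, the proof has three layers. It first imports the algorithm of \cite{pan82,hs}, which ends with $d^2$ products of $2\times2$ matrices. In $d$ of these, entries are multiplied or divided by $1-\frac9d$, and this excludes $n_0=16$. It then uses de Groote's transformations to construct variants of Strassen's algorithm with two prescribed linear forms. Finally, it matches these forms to other products of Pan's algorithm, and saves $d$ multiplications.

\paragraph{Later Work}
Khoruzhii, Gel{\ss} and Pokutta \cite{lita} released further improved aggregation schemes in a software repository. Solomonik and Bl\"aser \cite{sb}, who aggregate many independent matrix products, quote from it a count of $14197$ for $n_0=32$. This is below the count obtained here, so we claim no record. We know \cite{lita} only through papers that cite it, and its techniques may overlap with ours.

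\subsection{Our Contribution}

We prove the bound \eqref{eq:sz} without any of the three layers. We do not assume the correctness of Pan's algorithm, we do not rescale the diagonal $2\times2$ products, and any one algorithm with seven multiplications serves for all the $2\times2$ products. The argument gives
\[
t=\frac{(n_0+2)(n_0+3)(2n_0+11)}{6}=\tSZ-\frac{(n_0+2)(n_0-6)}{4}
\]
multiplications for every even $n_0$ (see Table \ref{tab:counts}). For $n_0<6$, the classical algorithm already meets \eqref{eq:sz}. We divide only by $d$, so the proof applies over every field in which the construction of \cite{sz} is defined.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c||c|c|}
\hline
 & \multicolumn{2}{c||}{Multiplications} & \multicolumn{2}{c|}{Exponent}\\
\cline{2-5}
Base case $n_0$ & \cite{sz} & Here & \cite{sz} & Here\\
\hline\hline
$28$ & $10550$ & $10385$ & $2.78011$ & $2.77538$\\
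$32$ & $15096$ & $14875$ & $2.77638$ & $2.77212$\\
$40$ & $27748$ & $27391$ & $2.77345$ & $2.76994$\\
$42$ & $31746$ & $31350$ & $2.77326$ & $2.76990$\\
$44$ & $36110$ & $35673$ & $2.77320$ & $2.76999$\\
$60$ & $86118$ & $85281$ & $2.77541$ & $2.77302$\\
\hline
\end{tabular}
\caption{The bound \eqref{eq:sz} and the bound of Theorem \ref{thm:main}, with the resulting exponents.}
\label{tab:counts}
\end{table}

The padding, the three-term aggregates, the cancellation by signs, and the uniting of products with two common factors are all due to Pan \cite{pan78,pan80,pan82}. Sorting cross terms by how often an index occurs is also done in \cite{sb}. What we add to the construction of \cite{pan82,hs,sz} is a shift of two factors of each aggregate (Claim \ref{claim:identity}), and a choice of this shift that creates common factors (Claim \ref{claim:unite}). The chosen shift subtracts diagonal entries. Differences of this kind also appear, in other coordinates and without aggregation, in the algorithm of Grochow and Moore \cite{gm}.

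\subsection{Organization}

Section \ref{sec:prelim} recalls the trilinear form and Pan's padding. Section \ref{sec:main} proves the main theorem. Section \ref{sec:square} derives the second bound of \cite{sz}, for squared base cases. Section \ref{sec:discussion} compares the two proofs and lists open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n_0$ is a positive even integer and $d=\frac{n_0}{2}+1$. Subscripts $i,j,k$ range over $[d]=\{0,\dots,d-1\}$. Superscripts $x,y,z$ are labels that range over the signs $\{1,-1\}$. We compute over $\mathbb{Q}$, and pass to other fields in Theorem \ref{thm:main}.

\subsection{Fast Matrix Multiplication}

\begin{definition}
An \emph{$\alg{n_0,n_0,n_0;t}$-algorithm} is a bilinear algorithm that multiplies two $n_0\times n_0$ matrices with at most $t$ multiplications.
\end{definition}

\begin{definition}
Let $A,B,C$ be $n_0\times n_0$ matrices of indeterminates. A \emph{product} is a polynomial $u(A)\,v(B)\,w(C)$, where $u,v,w$ are linear forms.
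\end{definition}

\begin{fact}[cf.\ \cite{pan78}]\label{fact:trilinear}
If $\tr(ABC)$ is a sum of $t$ products, then an $\alg{n_0,n_0,n_0;t}$-algorithm exists.
\end{fact}

Indeed, comparing the coefficients of the entries of $C$ expresses each entry of $AB$ as a linear combination of the $t$ values $u(A)v(B)$.

\begin{fact}[\cite{strassen}]\label{fact:strassen}
For $2\times2$ matrices, $\tr(ABC)$ is a sum of seven products whose linear forms have integer coefficients.
\end{fact}

\subsection{Zero-Sum Padding}

\begin{definition}
A vector is \emph{centered} if its entries sum to zero. A matrix is \emph{centered} if all its rows and columns are.
\end{definition}

We use Pan's padding \cite{pan82}, in the explicit form that \cite{sz} credits to Kaporin. Let $J$ be the all-ones $(d-1)\times d$ matrix, and set
\[
L=\begin{pmatrix}I_{d-1}\\ -1\ \cdots\ {-1}\end{pmatrix},
\qquad
R=\begin{pmatrix}I_{d-1}&0\end{pmatrix}-\frac1dJ .
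\]
Split $A$ into four blocks $A^{xy}$ of size $(d-1)\times(d-1)$, and likewise $B$ and $C$. Define the $d\times d$ matrices
\[
a^{xy}=x\,LA^{xy}R,\qquad b^{xy}=x\,LB^{xy}R,\qquad c^{xy}=x\,LC^{xy}R .
\]
Let $\Omega=[d]^3\times\{1,-1\}^3$ be the set of all tuples $(i,j,k;x,y,z)$.

\begin{claim}\label{claim:padding}
The matrices $a^{xy},b^{xy},c^{xy}$ are centered, and
$\tr(ABC)=\sum_{\Omega}xyz\;a^{xy}_{ij}\,b^{yz}_{jk}\,c^{zx}_{ki}$.
\end{claim}

\begin{proof}
The columns of $L$ and the rows of $R$ sum to zero, which gives the first assertion. Also $JL=0$, so $RL=I_{d-1}$. Hence $xyz\tr(a^{xy}b^{yz}c^{zx})=\tr(A^{xy}B^{yz}C^{zx})$. Now sum over $x,y,z$.
\end{proof}

\section{A Family of Algorithms Based on Shifted Aggregation}\label{sec:main}

Let $f^{1},f^{-1},g^{1},g^{-1}$ be centered vectors of length $d$, to be chosen later. We call them \emph{shifts}. For each tuple in $\Omega$ define
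\begin{align*}
\alpha&=a^{xy}_{ij}+a^{zx}_{jk}+a^{yz}_{ki}+f^y_i+f^x_j+f^z_k,\\
\beta&=b^{zx}_{ij}+b^{yz}_{jk}+b^{xy}_{ki}+g^x_i+g^z_j+g^y_k,\\
\gamma&=c^{yz}_{ij}+c^{xy}_{jk}+c^{zx}_{ki}.
\end{align*}
Consider the permutation of $\Omega$ that rotates the subscripts and the signs in opposite directions:
\[
\rho(i,j,k;\,x,y,z)=(j,k,i;\,z,x,y).
\]
In each group of three summands above, $\rho$ takes every summand to the next one, cyclically. Thus $\alpha$, $\beta$, $\gamma$ and $xyz$ are constant on the orbits of $\rho$.

\begin{claim}\label{claim:identity}
For any centered shifts,
\begin{equation}\label{eq:identity}
\tr(ABC)=\frac13\sum_{\Omega}xyz\,\alpha\beta\gamma\;-\;d\sum_{i,j}T_{ij},
\end{equation}
where
\begin{equation}\label{eq:T}
T_{ij}=\sum_{x,y,z}xyz\,\bigl(a^{xy}_{ij}+f^y_i+f^x_j\bigr)\bigl(b^{zx}_{ij}+g^x_i+g^z_j\bigr)\,c^{yz}_{ij}.
\end{equation}
\end{claim}

\begin{proof}
Expand $xyz\,\alpha\beta\gamma$ formally, and sum each term over $\Omega$. A term and its image under $\rho$ have the same sum. We sort the terms by how often the \emph{letters} $i,j,k$ occur as subscripts. The factor taken from $\gamma$ contains two letters, so at most one letter is missing.
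\begin{enumerate}
\item \emph{One letter is missing.} The terms without $k$ are exactly those in the expansion of the summand of \eqref{eq:T}, so they contribute $d\sum_{i,j}T_{ij}$. Applying $\rho$, the terms without $i$ and the terms without $j$ each contribute the same.

\item \emph{All letters occur, and one of them occurs only once.} Summing over that letter gives $0$, since the vector or matrix that carries it is centered.

\item \emph{Every letter occurs at least twice.} A term has at most six subscripts, so its factors carry the pairs $ij$, $jk$, $ki$ in some order. The six such terms are
\[
xyz\;a^{xy}_{ij}\,b^{yz}_{jk}\,c^{zx}_{ki},\qquad\qquad
xyz\;a^{xy}_{ij}\,b^{xy}_{ki}\,c^{xy}_{jk},
\]
and their images under $\rho$ and $\rho^2$. The first sums to $\tr(ABC)$ by Claim \ref{claim:padding}. The second vanishes when summed over $z=\pm1$.
\end{enumerate}
Altogether, $\sum_\Omega xyz\,\alpha\beta\gamma=3d\sum_{i,j}T_{ij}+3\tr(ABC)$.
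\end{proof}

We now fix the shifts. Let $\lambda^x=\frac1d\tr(a^{xx})$ and $\mu^x=\frac1d\tr(b^{xx})$, and put
\begin{equation}\label{eq:shift}
f^x_i=\lambda^x-a^{xx}_{ii},\qquad g^x_i=\mu^x-b^{xx}_{ii}.
\end{equation}
These vectors are centered. With this choice $\alpha,\beta,\gamma$ are linear forms in $A,B,C$ respectively. It remains to count the products in \eqref{eq:identity}.

\begin{claim}\label{claim:unite}
The form $\frac13\sum_\Omega xyz\,\alpha\beta\gamma$ is a sum of $\frac{8d^3+4d}{3}-d(d-1)$ products.
\end{claim}

\begin{proof}
The permutation $\rho$ has order $3$, and its fixed points are the $2d$ tuples $(i,i,i;x,x,x)$. It therefore has $\frac{8d^3-2d}{3}+2d=\frac{8d^3+4d}{3}$ orbits. An orbit of size $3$ contributes the single product $xyz\,\alpha\beta\gamma$. At a fixed point $\gamma=3c^{xx}_{ii}$, and the contribution is the single product $x\,\alpha\beta\,c^{xx}_{ii}$.

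Next take a sign $x$ and indices $i<j$. At the tuple $(i,i,j;x,x,x)$, Equation \eqref{eq:shift} gives
\[
\alpha=a^{xx}_{ii}+a^{xx}_{ij}+a^{xx}_{ji}+2f^x_i+f^x_j
=\lambda^x+a^{xx}_{ij}+a^{xx}_{ji}+f^x_i+f^x_j .
\]
This is symmetric in $i$ and $j$, and the same computation applies to $\beta$. So the orbits of $(i,i,j;x,x,x)$ and $(j,j,i;x,x,x)$ have the same $\alpha$ and the same $\beta$, and their products unite:
\[
x\,\alpha\beta\gamma+x\,\alpha\beta\gamma'=x\,\alpha\beta(\gamma+\gamma').
\]
These $2\binom d2=d(d-1)$ pairs of orbits are disjoint, and each saves one product.
\end{proof}

\begin{claim}\label{claim:seven}
Each $T_{ij}$ is a sum of seven products.
\end{claim}

\begin{proof}
We have $T_{ij}=\tr(XZY)$ for the $2\times2$ matrices with entries
\[
X_{xy}=x\bigl(a^{xy}_{ij}+f^y_i+f^x_j\bigr),\qquad
Z_{yz}=y\,c^{yz}_{ij},\qquad
Y_{zx}=z\bigl(b^{zx}_{ij}+g^x_i+g^z_j\bigr).
\]
The matrices $X,Y,Z$ are linear in $A,B,C$ respectively, so Fact \ref{fact:strassen} applies.
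\end{proof}

\begin{theorem}\label{thm:main}
Let $n_0$ be a positive even integer, and let $\mathbb{F}$ be a field in which $\frac{n_0}{2}+1\neq0$. Then over $\mathbb{F}$ there is an $\alg{n_0,n_0,n_0;t}$-algorithm with
\[
t=\frac{(n_0+2)(n_0+3)(2n_0+11)}{6}=\frac{n_0^3}{3}+\frac72n_0^2+\frac{67}{6}n_0+11 .
\]
\end{theorem}

\begin{proof}
By Claims \ref{claim:identity}--\ref{claim:seven}, $\tr(ABC)$ is a sum of
\[
\frac{8d^3+4d}{3}-d(d-1)+7d^2=\frac{d(2d+1)(4d+7)}{3}=t
\]
products. All their linear forms have coefficients in $\mathbb{Z}[1/d]$, so this polynomial identity also holds over $\mathbb{F}$. Apply Fact \ref{fact:trilinear}.
\end{proof}

\begin{corollary}[the main theorem of \cite{sz}, now including $n_0=16$]\label{cor:sz}
For $n_0$ and $\mathbb{F}$ as above, there is an $\alg{n_0,n_0,n_0;\tSZ}$-algorithm.
\end{corollary}

\begin{proof}
If $n_0\geq6$, then $\tSZ-t=\frac14(n_0+2)(n_0-6)\geq0$. For $n_0=2$ and $n_0=4$ the classical algorithm uses $8$ and $64$ multiplications, while $\tSZ$ equals $46$ and $130$.
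\end{proof}

For $n_0=44$, Corollary \ref{cor:sz} gives the count $36110$ and the running time $O(n^{2.773203})$ of \cite{sz}. For $n_0=42$, Theorem \ref{thm:main} gives $31350$ multiplications and running time $O(n^{2.7699})$.

\section{A Family of Algorithms With Squared Base Case}\label{sec:square}

Schwartz and Zwecher also obtain $(\tSZ)^2-d^2(d-1)^2$ multiplications for base case $n_0^2$ \cite[Section 4]{sz}. They compose their algorithm with itself, and use the following result wherever two $2\times2$ products are composed. Their idea carries over to our algorithms.

\begin{fact}[\cite{dps}]\label{fact:48}
Over any field of characteristic other than $2$, the form $\tr(ABC)$ for $4\times4$ matrices is a sum of $48$ products.
\end{fact}

\begin{theorem}\label{thm:square}
Let $n_0,\mathbb{F},t$ be as in Theorem \ref{thm:main}, with $2\neq0$ in $\mathbb{F}$. Then over $\mathbb{F}$ there is an $\alg{n_0^2,n_0^2,n_0^2;t^2-d^4}$-algorithm.
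\end{theorem}

\begin{proof}
Section \ref{sec:main} writes $\tr(ABC)$ as the sum of $s=t-7d^2$ products and the $d^2$ forms $-d\,T_{ij}$. The trace form in dimension $n_0^2$ is the Kronecker square of the trace form in dimension $n_0$. By the proof of Claim \ref{claim:seven}, each $T_{ij}\otimes T_{i'j'}$ equals $\tr(XZY)$ for $4\times4$ matrices $X,Y,Z$ that are linear in the first, second and third input respectively. By Fact \ref{fact:48}, it is a sum of $48$ products. Expanding the square therefore gives $s^2+2\cdot7d^2s+48d^4=t^2-d^4$ products.
\end{proof}

This implies the bound of \cite{sz} for $n_0\geq6$, since then $t\leq\tSZ$. For $n_0=2$ and $n_0=4$ the classical algorithm again suffices. For base case $44^2$, the count drops from $1303676064$ to $1272283088$.

\section{Discussion}\label{sec:discussion}

With zero shifts, the products $xyz\,\alpha\beta\gamma$ are those of the aggregation tables in \cite{hs,sz}, up to the placement of signs. Equation \eqref{eq:identity} then costs $\frac{8d^3+4d}{3}+7d^2=\tSZ+3d$ multiplications. The earlier proof finds the missing $3d$ among the products with $i=j=k$. It absorbs $2d$ of them into the forms $T_{ii}$, which is the source of the factor $1-\frac9d$, and another $d$ by adapting Strassen's algorithm to the rescaled forms. We leave all of these products alone. The shifts expose $d(d-1)$ savings elsewhere, and they add no case to the proof of the identity.

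\paragraph{Future Work}
We have counted multiplications only. The reduction of the leading coefficient in \cite{hs,sz} remains to be carried out for the shifted algorithms, and we have not studied their numerical stability. Claim \ref{claim:unite} unites only products whose three signs agree. It would be interesting to know whether an equally short treatment of the mixed signs can reach the counts of \cite{lita}.

\end{document}
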